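\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}

\title{A short proof of the minuscule intersection formula on GSpin Rapoport--Zink spaces}
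\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Zhu on the intersection of a diagonal cycle with a minuscule translate, in the setting of GSpin Rapoport--Zink spaces. The points of the intersection and its local rings are both read off from one equation relating a polynomial to its Frobenius twist. The argument determines the local rings for every odd prime $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The arithmetic Gan--Gross--Prasad conjectures (\cite[\S 27]{GGP}, \cite{Zhang}) predict that heights of diagonal cycles on unitary and orthogonal Shimura varieties are governed by central derivatives of $L$-functions. The local terms of these heights lead to intersection problems on Rapoport--Zink spaces. Rapoport--Terstiege--Zhang \cite{RTZ} solved the unitary problem in the minuscule case, for $p$ large, and Li--Zhu \cite{LZ18} formulated and solved its orthogonal analogue under a similar hypothesis. Later He--Li--Zhu \cite{HLZ} obtained the total intersection number in both cases for all odd $p$, by a cohomological method.

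The purpose of this article is to show that the theorem of \cite{LZ18} follows from the basic structure of GSpin Rapoport--Zink spaces by one tangent space estimate and a calculation with polynomials in one variable.

\subsection{The main results}\label{sec:results}

Fix an odd prime $p$, and put $k=\overline{\FF}_p$, $W=W(k)$ and $K=W[1/p]$. Consider a self-dual quadratic $\ZZ_p$-lattice $V$ of rank $n\ge4$ with an orthogonal decomposition $V=V^\flat\oplus\ZZ_px_n$, where $x_n$ has norm $1$. The basic Rapoport--Zink spaces of $\GSpin(V^\flat)$ and $\GSpin(V)$ are related by a closed immersion
$$\delta:\RZ^\flat\hookrightarrow\RZ$$
of formal schemes over $W$. A group $J_b(\QQ_p)$, containing $p^\ZZ$ in its center, acts on $\RZ$. It also acts on an $n$-dimensional quadratic space $V_K^\Phi$ over $\QQ_p$ which contains $x_n$. The definitions are recalled in \S\ref{sec:RZ}. For $g\in J_b(\QQ_p)$, the graph of $\delta$ meets its translate by $\mathrm{id}\times g$ in the formal scheme $\delta(\RZ^\flat)\cap\RZ^g$, where $\RZ^g$ is the fixed locus of $g$.

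Put
$$L(g)=\ZZ_px_n+\ZZ_pgx_n+\dots+\ZZ_pg^{n-1}x_n\subseteq V_K^\Phi.$$
One calls $g$ \emph{regular semisimple} if $L(g)$ has rank $n$, and \emph{minuscule} if moreover $pL(g)^\vee\subseteq L(g)\subseteq L(g)^\vee$. If in addition $\RZ^g\ne\varnothing$, then $g$ acts on $L(g)^\vee/L(g)$ (Lemma \ref{lem:cyclic}). Let $P\in\FF_p[T]$ be the characteristic polynomial of this action, and let $m(R)$ be the multiplicity in $P$ of a monic irreducible $R\in\FF_p[T]$. The \emph{reciprocal} of a monic polynomial $f$ with invertible constant term is the monic polynomial
$$f^*(T)=f(0)^{-1}\,T^{\deg f}f(1/T),$$
and $f$ is \emph{self-reciprocal} if $f^*=f$.

\begin{thmA}
Suppose that $g\in J_b(\QQ_p)$ is regular semisimple and minuscule, and that $\RZ^g\neq\varnothing$.
\begin{enumerate}
\item (Corollary \ref{cor:fixed}) The formal scheme $\delta(\RZ^\flat)\cap\RZ^g$ is a scheme over $k$.
\item (Theorem \ref{thm:count}) It has a point if and only if exactly one self-reciprocal monic irreducible factor $Q$ of $P$ has odd multiplicity. When this holds,
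$$\#\Big(p^\ZZ\backslash\big(\delta(\RZ^\flat)\cap\RZ^g\big)(k)\Big)=\deg Q\cdot\prod_{\{R,R^*\}}\big(1+m(R)\big),$$
the product being over the unordered pairs of monic irreducible factors of $P$ with $R\ne R^*$.
\item (Corollary \ref{cor:length}) In that case put $c=(m(Q)+1)/2$. Then $1\le c\le n/2$, and $\delta(\RZ^\flat)\cap\RZ^g$ is a disjoint union of copies of $\Spec k[t]/(t^c)$.
\end{enumerate}
\end{thmA}

This is \cite[Theorem A]{LZ18}, where the description of the local rings in (3) is obtained under the hypothesis $p>c$.

\begin{rem}
In \cite{LZ18} the product in (2) is written over individual factors $R$. It must be taken over pairs, as it is in \cite{HLZ}. Our monic normalization of $f^*$ also follows \cite{HLZ}. It does not affect which factors of $P$ are self-reciprocal (Remark \ref{rem:normalization}).
\end{rem}

The proof requires the second main result of \cite{LZ18}, which we also reprove. It concerns the special cycle $\RZ_\Lambda\subseteq\RZ$ attached to a vertex lattice $\Lambda$ (\S\ref{sec:vertex}).

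\begin{thmB}[Theorem \ref{thm:reduced}]
For every vertex lattice $\Lambda$, the formal scheme $\RZ_\Lambda$ is a reduced $k$-scheme.
\end{thmB}

\subsection{Novelty of the method}

As in the earlier proofs, Theorem B identifies the intersection, modulo $p^\ZZ$, with the fixed point scheme $S_\Lambda^{\bar g}$ of an automorphism of a smooth projective variety. The proofs differ in how they study this scheme.

Li--Zhu \cite{LZ18} count its points one Bruhat--Tits stratum at a time, using theorems of Deligne and Lusztig on fixed points in Coxeter varieties. For the local rings they pass to an auxiliary incidence variety, which agrees with $S_\Lambda$ only modulo the $p$-th power of the maximal ideal. They compute there in Jordan coordinates, and then remove the truncation by commutative algebra. Their treatment \cite{LZ17} of the unitary case is parallel. He--Li--Zhu \cite{HLZ} apply the Lefschetz trace formula, and evaluate the trace by developing a character formula for fine Deligne--Lusztig varieties. This gives the total length without describing the local rings.

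We write down the functor of points of $S_\Lambda^{\bar g}$ as an equation between polynomials, and solve it. No stratification, Deligne--Lusztig theory, cohomology or Jordan form is needed. The solution is exact, so the hypothesis $p>c$ never arises. We are not aware of an earlier determination of the local rings for $p\le c$.

The proof of Theorem B is a shortening of the one in \cite{LZ18}. There, points over $W/p^2$ and over $k[\epsilon]/(\epsilon^2)$ are treated separately, and the results are combined by a criterion from \cite{RTZ}. We use a single point, the tautological point of the first infinitesimal neighborhood.

\subsection{Strategy of the proofs}

The variety $S_\Lambda$ parametrizes Lagrangians $\LL$ that meet their Frobenius twist in a hyperplane. The isometry $\bar g$ has a cyclic vector, so a $\bar g$-stable $\LL$ is determined by the characteristic polynomial $f$ of $\bar g|_\LL$, even over an Artinian base. The two conditions on $\LL$ become
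$$ff^*=P,\qquad (T-z)\,f=(T-z^{-1})\,f^\sigma,$$
where $z$ is a scalar and $\sigma$ raises coefficients to the $p$-th power.

Over $k$, the second equation says that the roots of $f$ consist of full Frobenius orbits together with one half of the orbit of $z$. This gives the point count. Over an Artinian ring, a power of $\sigma$ kills the maximal ideal. Hence for each deformation $z+x$ of $z$, the second equation has exactly one solution among rational functions deforming $f$. This solution is a polynomial precisely when $x^c=0$, which gives the local ring.

\subsection{Organization of the paper}

The results that we quote, due to Howard--Pappas, Kim and Madapusi Pera, are stated in \S\ref{sec:RZ}. No result of \cite{RTZ}, \cite{LZ17}, \cite{LZ18} or \cite{HLZ} is assumed. In \S\ref{sec:points} we derive the polynomial equation and prove Theorem A (2). Theorem B is proved in \S\ref{sec:reduced}, and Theorem A (1) and (3) in \S\ref{sec:length}.

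\subsection{Acknowledgments}

Several ideas are borrowed. The reduction to $S_\Lambda^{\bar g}$ in \S\ref{sec:reduction} and \S\ref{sec:fixed} is that of \cite{LZ18}. So are the plan of proving Theorem B by comparing dimensions with the help of Madapusi Pera's isotropic line, the Clifford algebra identity used there, and the idea of exploiting the infinitesimal triviality of Frobenius. Cyclicity and the factorizations of $P$ enter the point counts of \cite{RTZ} and \cite{LZ18}. Lemma \ref{lem:S} is the flag description of \cite[\S3.2]{HP14}, and Lemma \ref{lem:dictionary} is classical linear algebra. The product formula in \S\ref{sec:local} is the usual inverse of the Lang map on infinitesimal points.

\section{GSpin Rapoport--Zink spaces}\label{sec:RZ}

\subsection{The formal scheme $\RZ$ and its special cycles}\label{sec:def}

The reference for this subsection is \cite[\S4]{HP17}. Let $C(V)$ be the Clifford algebra of $V$. We write $[v,w]=vw+wv$ for the bilinear form on $V$. The group $G=\GSpin(V)$ acts on $V$ by conjugation, through $\mathrm{SO}(V)$, and on $C(V)$ by left multiplication. Let $D$ be the dual of the latter representation. The transpose of left multiplication is a $G$-equivariant embedding $V\hookrightarrow\End(D)$ onto a direct summand.

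Let $\sigma$ denote Frobenius. Howard--Pappas specify a cocharacter $\mu$ of $G$ and a basic element $b\in G(K)$ such that $(D_W,b\sigma)$ is the contravariant Dieudonn\'e module of a $p$-divisible group $\mathbb X_0$ over $k$. The operator $\Phi=b\sigma$ on $V_K$ has slope $0$, and its fixed vectors $V_K^\Phi$ are quasi-endomorphisms of $\mathbb X_0$.

The space $\RZ$ is locally formally of finite type over $\Spf W$. It is a closed formal subscheme of the moduli space \cite{RZ96} of pairs $(X,\rho)$, where $X$ is a $p$-divisible group and $\rho$ is a quasi-isogeny from $\mathbb X_0$ to $X$ modulo $p$. The group
$$J_b(\QQ_p)=\{g\in G(K):gb=b\sigma(g)\}$$
acts by $g(X,\rho)=(X,\rho g^{-1})$. There is a decomposition $\RZ=\coprod_{\ell\in\ZZ}\RZ^{(\ell)}$ into open and closed pieces, and $g$ shifts $\ell$ by the valuation of its spinor similitude. In particular $p$ shifts $\ell$ by $2$.

For a subset $\mathbf v\subseteq V_K^\Phi$, the \emph{special cycle} $\mathcal Z(\mathbf v)\subseteq\RZ$ is the locus where $\rho v\rho^{-1}$ lifts to an endomorphism of $X$ for every $v\in\mathbf v$. It is a closed formal subscheme by \cite[Proposition 2.9]{RZ96}. It depends only on the $\ZZ_p$-span of $\mathbf v$, and $g\mathcal Z(\mathbf v)=\mathcal Z(g\mathbf v)$.

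\subsection{Special lattices and vertex lattices}\label{sec:vertex}

The Dieudonn\'e module of a point $y\in\RZ(k)$ has the form $M_y=hD_W$ with $h\in G(K)$. Put
$$N_y=h\cdot V_W=V_K\cap\End_W(M_y),\qquad L_y=\Phi^{-1}N_y.$$
Both lattices are self-dual, and $L_{gy}=gL_y$. By Dieudonn\'e theory, $y$ lies on $\mathcal Z(\mathbf v)$ if and only if $\mathbf v\subseteq N_y$, or equivalently $\mathbf v\subseteq L_y$. A self-dual $W$-lattice $L\subseteq V_K$ is called \emph{special} if $(L+\Phi L)/L$ has length one.

A \emph{vertex lattice} is a $\ZZ_p$-lattice $\Lambda$ in $V_K^\Phi$ with $p\Lambda\subseteq\Lambda^\vee\subseteq\Lambda$. We attach to it the cycle $\RZ_\Lambda=\mathcal Z(\Lambda^\vee)$ and the $\FF_p$-vector space $\Omega_0=\Lambda/\Lambda^\vee$, with the non-degenerate form induced by $p[\cdot,\cdot]$. Let $\OGr(\Omega)$ be the scheme of Lagrangian subspaces of $\Omega=\Omega_0\otimes k$. Note that $\Phi$ acts on $\Omega$ as $1\otimes\sigma$.

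\begin{thm}[Howard--Pappas {\cite[5.1.2, \S5.3, 6.2.2, 6.3.1]{HP17}}]\label{thm:HP}
Let $\Lambda$ be a vertex lattice.
\begin{enumerate}
\item The map $y\mapsto L_y$ is a bijection from $p^\ZZ\backslash\RZ(k)$ to the set of special lattices.
\item The space $\Omega_0$ has even dimension $2d\ge2$ and contains no Lagrangian subspace. The reduced closed subscheme $S_\Lambda\subseteq\OGr(\Omega)$ with
$$S_\Lambda(k)=\{\LL:\dim(\LL\cap\Phi\LL)=d-1\}$$
is smooth of pure dimension $d-1$.
\item There is an isomorphism $p^\ZZ\backslash\RZ_\Lambda^\red\cong S_\Lambda$, given on $k$-points by $y\mapsto L_y/\Lambda_W^\vee$. It identifies each $\RZ_\Lambda^\red\cap\RZ^{(\ell)}$ with a connected component of $S_\Lambda$.
\end{enumerate}
\end{thm}

\subsection{The Hodge filtration}\label{sec:hodge}

Let $\oo$ be an Artinian local $W$-algebra with residue field $k$ whose maximal ideal has square zero. Give this ideal the trivial divided powers. They are compatible with those on $pW$, since $p^j/j!\in p^2W$ for $j\ge2$. If $\tilde y\in\RZ(\oo)$ lifts $y\in\RZ(k)$, then the Hodge filtration of $X_{\tilde y}$ is a direct summand of $M_y\otimes_W\oo$. By Grothendieck--Messing theory \cite{Messing} and the rigidity of quasi-isogenies, this summand determines $\tilde y$.

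\begin{thm}[Madapusi Pera {\cite[\S4, Proposition 5.16 and its proof]{MP}}]\label{thm:MP}
To each such $\tilde y$ is attached an isotropic direct summand of rank one $\oo\xi\subseteq N_y\otimes_W\oo$, compatibly with base change in $\oo$, such that the Hodge filtration of $X_{\tilde y}$ is the kernel of $\xi$ on $M_y\otimes_W\oo$.
\end{thm}

In \cite{MP} this is stated on the integral model of a GSpin Shimura variety, and the line is $F^1\mathbf L_{\mathrm{dR}}$. It applies to $\RZ$ because $\RZ$ is constructed in \cite[\S3.2]{HP17} together with a morphism to that model, along which $X$ and its crystalline tensors are pulled back from the Kuga--Satake abelian scheme. The subcrystal $\mathbf L_{\mathrm{cris}}$ of \cite{MP} is the image of the tensor given by the $G$-invariant projector $\End(D)\to V$, so its value at $y$ is $N_y$. The conventions of the two papers differ by a duality, which preserves the statement because $\ker\xi=\operatorname{im}\xi$.

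\subsection{The subspace $\RZ^\flat$}\label{sec:flat}

The preceding constructions also apply to $V^\flat$ and $G^\flat=\GSpin(V^\flat)$. The pair $(b,\mu)$ for $G$ is taken to be the image of the pair for $G^\flat$. Since $G^\flat$ fixes $x_n$, we have $x_n\in V_K^\Phi$. The closed immersion $\delta$ comes from functoriality \cite[\S4.9]{Kim}. It commutes with $p^\ZZ$, and on $k$-points it is induced by $G^\flat(K)\subseteq G(K)$. On $p$-divisible groups it is
$$(X^\flat,\rho^\flat)\longmapsto(X^\flat\times X^\flat,\rho^\flat\times\rho^\flat),$$
in accordance with the decomposition $C(V)=C(V^\flat)\oplus C(V^\flat)x_n$ of $G^\flat$-modules. We also recall that the Kuga--Satake abelian scheme inherits the $\ZZ/2$-grading of the Clifford algebra \cite[\S\S3--4]{MP}. Thus the parity involution $\iota$ of $C(V^\flat)$ defines an automorphism of $X^\flat$.

\subsection{Artinian points of $S_\Lambda$}

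The following observation will be used twice.

\begin{lem}\label{lem:embdim}
Let $Y$ be a formal scheme, locally formally of finite type over $\Spf W$, such that $Y^\red$ has pure dimension $r$. If $\dim_k\mm_y/\mm_y^2\le r$ for every $y\in Y(k)$, where $\mm_y$ is the maximal ideal of $\widehat\oo_{Y,y}$, then $Y=Y^\red$.
\end{lem}

\begin{proof}
The ring $\widehat\oo_{Y,y}$ has embedding dimension at most $r$, and its quotient $\widehat\oo_{Y^\red,y}$ has dimension $r$. So it is regular of dimension $r$. In particular it is a domain, and its proper quotients have smaller dimension. The coherent ideal of $Y^\red$ therefore vanishes in the completed local ring at every closed point, and so is zero.
\end{proof}

By a \emph{test ring} we mean an Artinian local $k$-algebra $(\oo,\mm)$ with residue field $k$. We write $\sigma$ for its endomorphism $a\mapsto a^p$, and put $\Omega_\oo=\Omega_0\otimes_{\FF_p}\oo$. If $\MM\subseteq\Omega_\oo$ is a direct summand, let $\Phi\MM$ be the $\oo$-span of $(1\otimes\sigma)\MM$. It is a direct summand of the same rank.

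\begin{lem}\label{lem:S}
Let $\oo$ be a test ring. A Lagrangian $\LL\subseteq\Omega_\oo$ lies in $S_\Lambda(\oo)$ if and only if $\LL\cap\Phi\LL$ contains a direct summand $\UU$ of $\Omega_\oo$ of rank $d-1$. In that case $\UU=\LL\cap\Phi\LL$.
\end{lem}

\begin{proof}
Let $S'$ be the projective $k$-scheme of such pairs $(\UU,\LL)$. For a pair over $\oo$, the reductions of $\LL$ and $\Phi\LL$ modulo $\mm$ differ, as $\Omega_0$ has no Lagrangian. So the map from the rank one module $\LL/\UU$ to $\Omega_\oo/\Phi\LL$ is nonzero modulo $\mm$, hence injective, and $\UU=\LL\cap\Phi\LL$. The proper morphism $S'\to\OGr(\Omega)$ is thus injective on points and tangent vectors. It is therefore a closed immersion, and $(S')^\red=S_\Lambda$.

In a first order deformation of a $k$-point of $S'$, the module $\Phi\LL$ is constant. So $\UU$ moves in the $(d-1)$-dimensional projective space of hyperplanes of $\Phi\LL$. The deformation of $\UU$ determines that of $\LL$, because the scheme of isotropic lines in the non-degenerate plane $\UU^\perp/\UU$ is \'etale. Lemma \ref{lem:embdim} now gives $S'=S_\Lambda$.
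\end{proof}

\section{The intersection problem and the number of points}\label{sec:points}

In this section and in \S\ref{sec:length}, the element $g$ is as in Theorem A, and $\Lambda$ is the vertex lattice $L(g)^\vee$.

\subsection{Comparison with a special cycle}\label{sec:reduction}

\begin{lem}\label{lem:cyclic}
We have $g\Lambda=\Lambda$. The induced isometry $\bar g$ of $\Omega_0$ makes it a cyclic $\FF_p[T]$-module.
\end{lem}

\begin{proof}
Since $\RZ^g\ne\varnothing$, the element $g$ preserves a special lattice. Its characteristic polynomial on $V_K^\Phi$ thus has coefficients in $W\cap\QQ_p=\ZZ_p$, and constant term $\pm1$. By Cayley--Hamilton, $gL(g)=L(g)$, and hence $g\Lambda=\Lambda$. Multiplication by $p$ embeds $\Omega_0$ in $L(g)/pL(g)$, which is generated by $x_n$ over $\FF_p[T]$. A submodule of a cyclic $\FF_p[T]$-module is cyclic.
\end{proof}

The isomorphism of Theorem \ref{thm:HP} (3) carries $g$ to $\bar g$, since it does so on $k$-points and both sides are reduced. Moreover $g$ preserves every $\RZ^{(\ell)}$, because it has a fixed point. Since $\RZ^{(0)}\sqcup\RZ^{(1)}$ is a fundamental domain for $p^\ZZ$, we obtain
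\begin{equation}\label{eq:copies}
\RZ_\Lambda^\red\cap\RZ^g\cong\coprod_{\ZZ}S_\Lambda^{\bar g},
\end{equation}
where $p^\ZZ$ permutes the copies of the fixed point scheme $S_\Lambda^{\bar g}$ simply transitively.

\begin{prop}\label{prop:sandwich}
As closed formal subschemes of $\RZ$,
$$\RZ_\Lambda^\red\cap\RZ^g\ \subseteq\ \delta(\RZ^\flat)\cap\RZ^g\ \subseteq\ \RZ_\Lambda\cap\RZ^g.$$
In particular $p^\ZZ\backslash(\delta(\RZ^\flat)\cap\RZ^g)(k)=S_\Lambda^{\bar g}(k)$.
\end{prop}

\begin{proof}
Let $y\in\RZ_\Lambda(k)$. Then $L_y$ contains the $\Phi$-fixed vector $x_n$ of norm $1$, so $L_y=L^\flat\oplus Wx_n$ for a special lattice $L^\flat\subseteq V^\flat_K$. Choose $y^\flat\in\RZ^\flat(k)$ with lattice $L^\flat$. As $G^\flat$ fixes $x_n$, the lattice of $\delta(y^\flat)$ is $L_y$. Hence $y\in p^\ZZ\delta(y^\flat)\subseteq\delta(\RZ^\flat)(k)$. This proves $\RZ_\Lambda^\red\subseteq\delta(\RZ^\flat)$, and with it the first inclusion.

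For $c_1,c_2\in C(V^\flat)$ we have $x_n(c_1+c_2x_n)=\iota(c_2)+\iota(c_1)x_n$. So $x_n$ acts on $X^\flat\times X^\flat$ by applying $\iota$ and exchanging the factors. This is an endomorphism, whence $\delta(\RZ^\flat)\subseteq\mathcal Z(x_n)$. A $g$-fixed point of $\mathcal Z(x_n)$, with values in any ring, lies in $g^i\mathcal Z(x_n)=\mathcal Z(g^ix_n)$ for all $i$. It therefore lies in $\mathcal Z(L(g))=\RZ_\Lambda$. This proves the second inclusion. The last assertion follows from \eqref{eq:copies}.
\end{proof}

\subsection{Fixed points as polynomials}

Let $\oo$ be a test ring. We let $\sigma$ act on $\oo[T]$ through the coefficients, and write this action as $f\mapsto f^\sigma$. The operation $f\mapsto f^*$ is multiplicative and commutes with $\sigma$, and $(T-z)^*=T-z^{-1}$. For a $\bar g$-stable direct summand $\MM\subseteq\Omega_\oo$, let $\chi_\MM\in\oo[T]$ be the characteristic polynomial of $\bar g|_\MM$.

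\begin{lem}\label{lem:dictionary}
The map $\MM\mapsto\chi_\MM$ is a bijection from the $\bar g$-stable direct summands of $\Omega_\oo$ to the monic divisors of $P$ in $\oo[T]$. Under it, inclusion corresponds to divisibility, and
$$\chi_{\Phi\MM}=\chi_\MM^\sigma,\qquad \chi_{\MM^\perp}=P/\chi_\MM^*.$$
In particular $P=P^*$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cyclic} we may identify $\Omega_\oo$ with $\oo[T]/(P)$. Given $\MM$, the quotient $\Omega_\oo/\MM$ is a cyclic $\oo[T]$-module, free over $\oo$, with characteristic polynomial $h=P/\chi_\MM$. By Cayley--Hamilton it is a quotient of $\oo[T]/(h)$, and equality of ranks shows that $\MM=h\Omega_\oo$. Conversely, if $P=fh$ with $f$ and $h$ monic, then $h\Omega_\oo$ has the free quotient $\oo[T]/(h)$. So it is a stable direct summand with characteristic polynomial $f$. This gives the bijection and the assertion on inclusions.

The first formula holds because $\bar g$ is defined over $\FF_p$. The second holds because $\Omega_\oo/\MM^\perp$ is the contragredient of $\MM$. Taking $\MM=\Omega_\oo$ gives $P=P^*$.
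\end{proof}

\begin{prop}\label{prop:equation}
Functorially in the test ring $\oo$, the set $S_\Lambda^{\bar g}(\oo)$ is in bijection with the set of pairs $(f,z)$, where $f\in\oo[T]$ is monic of degree $d$, the elements $f(0)$, $z$ and $z-z^{-1}$ are units of $\oo$, and
\begin{align}
ff^*&=P,\label{eq:norm}\\
(T-z)\,f&=(T-z^{-1})\,f^\sigma.\label{eq:frob}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:dictionary}, the $\bar g$-stable Lagrangians $\LL$ correspond to the solutions $f=\chi_\LL$ of \eqref{eq:norm}. If such an $\LL$ lies in $S_\Lambda(\oo)$, then $\UU=\LL\cap\Phi\LL$ is a stable direct summand of rank $d-1$ by Lemma \ref{lem:S}. With $u=\chi_\UU$ we have
$$f=(T-a)u,\qquad f^\sigma=(T-z)u$$
for unique $a,z\in\oo^\times$. Here $a-z$ is a unit, since $\LL$ and $\Phi\LL$ differ modulo $\mm$. Cancelling $uu^*$ in $ff^*=P=f^\sigma(f^\sigma)^*$ gives
$$(T-a)(T-a^{-1})=(T-z)(T-z^{-1}).$$
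Setting $T=a$ we find $a=z^{-1}$, and \eqref{eq:frob} follows.

Conversely, let $(f,z)$ be given. Setting $T=z^{-1}$ in \eqref{eq:frob} gives $f(z^{-1})=0$. So $f=(T-z^{-1})u$ with $u$ monic, and then $f^\sigma=(T-z)u$. The summand $\UU$ with $\chi_\UU=u$ lies in $\LL\cap\Phi\LL$. By Lemma \ref{lem:S} we have $\LL\in S_\Lambda(\oo)$ and $\UU=\LL\cap\Phi\LL$, so the two constructions are mutually inverse.
\end{proof}

\subsection{The point-counting formula}

For $\lambda\in k^\times$, let $Q_\lambda$ be its minimal polynomial over $\FF_p$. Suppose that $\lambda^{-1}$ is a conjugate of $\lambda$ different from $\lambda$. The automorphism of $\FF_p(\lambda)$ sending $\lambda$ to $\lambda^{-1}$ then has order two, so $\deg Q_\lambda=2e$ and $\lambda^{-1}=\lambda^{p^e}$ for some $e\ge1$. The polynomial
$$B_\lambda=\prod_{i=0}^{e-1}\big(T-\lambda^{-p^i}\big),$$
whose roots form half of a Frobenius orbit, satisfies
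\begin{equation}\label{eq:half}
B_\lambda B_\lambda^*=Q_\lambda,\qquad (T-\lambda)B_\lambda=(T-\lambda^{-1})B_\lambda^\sigma.
\end{equation}

\begin{prop}\label{prop:kpoints}
The $k$-points of $S_\Lambda^{\bar g}$ are exactly the pairs $(AB_\lambda,\lambda)$, where $\lambda\in k^\times$ and $A\in\FF_p[T]$ is a monic divisor of $P$ with $P=AA^*Q_\lambda$.
\end{prop}

\begin{proof}
Let $(f,\lambda)$ be a $k$-point. Counted with multiplicity, $f$ and $f^\sigma$ have equally many roots in each Frobenius orbit. So \eqref{eq:frob} forces the distinct elements $\lambda$ and $\lambda^{-1}$ to lie in one orbit, and $B_\lambda$ is defined. By \eqref{eq:frob} and \eqref{eq:half}, the rational function $A=f/B_\lambda$ is fixed by $\sigma$. Its poles form a union of Frobenius orbits inside half an orbit, so it has none. Thus $A$ is a monic polynomial over $\FF_p$, and \eqref{eq:norm} reads $P=AA^*Q_\lambda$.

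Conversely, if $P=AA^*Q_\lambda$, then $Q_\lambda$ is self-reciprocal of even degree. Hence $\lambda^{-1}$ is conjugate to $\lambda$, and $\lambda\ne\pm1$. By \eqref{eq:half}, the pair $(AB_\lambda,\lambda)$ satisfies \eqref{eq:norm} and \eqref{eq:frob}.
\end{proof}

\begin{thm}\label{thm:count}
The set $p^\ZZ\backslash(\delta(\RZ^\flat)\cap\RZ^g)(k)=S_\Lambda^{\bar g}(k)$ is non-empty if and only if exactly one self-reciprocal monic irreducible factor $Q$ of $P$ has odd multiplicity. It then has $\deg Q\cdot\prod_{\{R,R^*\}}(1+m(R))$ elements.
\end{thm}

\begin{proof}
We enumerate the factorizations $P=AA^*Q$ with $A$ monic and $Q$ monic irreducible. Since $P=P^*$, such a $Q$ is self-reciprocal, and $m(R)=m(R^*)$ for each monic irreducible factor $R$ of $P$. In terms of the multiplicities $a(R)$ of the factors of $A$, the conditions are
$$2a(Q)+1=m(Q),\qquad a(R)+a(R^*)=m(R)\quad\text{for }R\ne Q.$$
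They can be met if and only if $Q$ is the only self-reciprocal factor of odd multiplicity. In that case $a(R)$ is forced when $R=R^*$, and there are $1+m(R)$ choices for each pair $\{R,R^*\}$ with $R\ne R^*$. Finally there are $\deg Q$ choices for the root $\lambda$ in Proposition \ref{prop:kpoints}.
\end{proof}

\begin{rem}\label{rem:normalization}
In \cite{LZ18} the reciprocal is defined without the factor $f(0)^{-1}$. The only monic irreducible polynomial whose self-reciprocity depends on this choice is $T-1$, and it does not divide $P$. Indeed, $\bar g$ preserves each component of $S_\Lambda$ by Theorem \ref{thm:HP} (3), hence each component of $\OGr(\Omega)$. So $\det\bar g=1$. Since an isometry has determinant $(-1)^{\operatorname{rank}(\bar g-1)}$, the space $\ker(\bar g-1)$ has even dimension. By cyclicity this dimension is at most one, so it is zero.
\end{rem}

\section{Reducedness of the cycles $\RZ_\Lambda$}\label{sec:reduced}

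\subsection{The first infinitesimal neighborhood of a point}

In this section $\Lambda$ is an arbitrary vertex lattice.

\begin{thm}\label{thm:reduced}
We have $\RZ_\Lambda=\RZ_\Lambda^\red$.
\end{thm}

\begin{proof}
Let $y\in\RZ_\Lambda(k)$, and put $\oo=\widehat\oo_{\RZ_\Lambda,y}/\mm_y^2$. By Theorem \ref{thm:HP} and Lemma \ref{lem:embdim}, it is enough to show that $\dim_k\mm_y/\mm_y^2\le d-1$. The self-dual lattice $N=N_y$ lies between $\Lambda_W^\vee$ and $\Lambda_W$, so
$$pN\subseteq\Lambda_W^\vee\subseteq N,\qquad \dim_kN/\Lambda_W^\vee=d.$$
Hence the orthogonal complement $E$ of $\Lambda_W^\vee/pN$ in $N/pN$ has dimension $d$.

Let $\oo\xi\subseteq N\otimes_W\oo$ be the line that Theorem \ref{thm:MP} attaches to the tautological point of $\RZ_\Lambda(\oo)$. Each $v\in\Lambda^\vee$ is an endomorphism of the $p$-divisible group over $\oo$, so it preserves the Hodge filtration $\ker\xi$. This filtration contains $\operatorname{im}\xi$, because $\xi^2=0$. Therefore
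$$0=\xi v\xi=(\xi v+v\xi)\xi=[\xi,v]\,\xi$$
in $\End(M_y)\otimes\oo$. As $N$ is a direct summand of $\End(M_y)$, the endomorphism $\xi$ is nonzero modulo $\mm_y$. We conclude that $[\xi,\Lambda_W^\vee]=0$.

Since $N$ is self-dual, there is a $w\in N$ with $[\xi,w]\in\oo^\times$. But $pw\in\Lambda_W^\vee$, so $p=0$ in $\oo$. Thus $\oo$ is a $k$-algebra and $\xi\in E\otimes_k\oo$. The line $\oo\xi$ now defines a $k$-morphism from $\Spec\oo$ to the projective space of lines in $E$, which has dimension $d-1$. This morphism is injective on $k[\epsilon]/(\epsilon^2)$-points, because the line determines the Hodge filtration, which in turn determines the lift of $y$ (\S\ref{sec:hodge}). Hence $\dim_k\mm_y/\mm_y^2\le d-1$.
\end{proof}

\section{The local rings of the intersection}\label{sec:length}

\subsection{The intersection as a fixed point scheme}\label{sec:fixed}

We return to the element $g$ of Theorem A and the lattice $\Lambda=L(g)^\vee$.

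\begin{cor}\label{cor:fixed}
We have $\delta(\RZ^\flat)\cap\RZ^g\cong\coprod_\ZZ S_\Lambda^{\bar g}$. In particular this formal scheme is a scheme over $k$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:reduced}, both inclusions in Proposition \ref{prop:sandwich} are equalities. Now use \eqref{eq:copies}.
\end{proof}

\subsection{The length formula}\label{sec:local}

By Theorem \ref{thm:count}, the scheme $S_\Lambda^{\bar g}$ is finite over $k$. Assume that it is non-empty, let $Q$ be as in that theorem, and put $c=(m(Q)+1)/2$.

\begin{thm}\label{thm:local}
Every local ring of $S_\Lambda^{\bar g}$ is isomorphic to $k[t]/(t^c)$.
\end{thm}

\begin{proof}
Fix a $k$-point $(f_0,\lambda)$, and write $f_0=AB_\lambda$ as in Proposition \ref{prop:kpoints}. Then $Q_\lambda=Q$ has multiplicity $c-1$ in $A$, and $\lambda$ is a simple root of $B_\lambda^\sigma$. Hence
\begin{equation}\label{eq:orders}
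Q^{c-1}\text{ divides }f_0\text{ and }f_0^\sigma,\qquad f_0^\sigma\text{ vanishes to order exactly }c\text{ at }\lambda.
\end{equation}
Let $(\oo,\mm)$ be a test ring, let $x\in\mm$, and put $z=\lambda+x$. We will show that $(f_0,\lambda)$ has at most one lift of the form $(f,z)$ in $S_\Lambda^{\bar g}(\oo)$, and that it has one if and only if $x^c=0$. The functor of lifts is then represented by $k[t]/(t^c)$, which proves the theorem.

\emph{Step 1: solving \eqref{eq:frob} in rational functions.} The local ring $F=\oo\otimes_kk(T)$ contains $\oo[T]$, and monic polynomials are units in it. The endomorphism $\sigma$ extends to $F$, fixing $T$, and a power of it kills the nilpotent ideal $\mm F$. An element of $F$ lifting $f_0$ has the form $f=f_0w$ with $w\in1+\mm F$. Since $(f_0,\lambda)$ satisfies \eqref{eq:frob}, the equation \eqref{eq:frob} for $(f,z)$ is equivalent to $w=rw^\sigma$, where
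$$r=\frac{T-z^{-1}}{T-\lambda^{-1}}\cdot\frac{T-\lambda}{T-z}
=\Big(1+\frac{x}{\lambda z\,(T-\lambda^{-1})}\Big)\sum_{i\ge0}\frac{x^i}{(T-\lambda)^i}.$$
By iteration, this has the unique solution
$$w=r\,r^\sigma r^{\sigma^2}\cdots,$$
a product in which almost all factors are $1$. In particular there is at most one lift. From now on $f$ denotes $f_0w$ for this $w$.

Both $T-\lambda$ and $T-\lambda^{-1}$ divide $Q$, so $r$ is a finite sum $1+\sum_{i\ge1}a_ix^i/Q^i$ with $a_i\in\oo[T]$. Sums of this shape are stable under multiplication, and also under $\sigma$ because $Q^\sigma=Q$. So $w$ has the same shape, and there are $h_i\in\oo[T]$, almost all zero, with
\begin{equation}\label{eq:expansion}
f=f_0+\sum_{i\ge1}h_i\,x^i\,\frac{f_0}{Q^i},\qquad
f^\sigma=f_0^\sigma+\sum_{i\ge1}h_i^\sigma\,x^{pi}\,\frac{f_0^\sigma}{Q^i}.
\end{equation}

\emph{Step 2: if $x^c=0$, then $(f,z)$ is a lift.} Only the terms with $i\le c-1$ survive in \eqref{eq:expansion}, so $f$ is a polynomial by \eqref{eq:orders}. It is monic of degree $d$, because $w$ is a ratio of monic polynomials of equal degree. The conditions on units in Proposition \ref{prop:equation} hold because they hold modulo $\mm$. It remains to check \eqref{eq:norm}. Taking reciprocals in \eqref{eq:frob} gives $(T-z^{-1})f^*=(T-z)(f^*)^\sigma$, and multiplying this by \eqref{eq:frob} gives $ff^*=(ff^*)^\sigma$. So $ff^*-P$ is fixed by $\sigma$. Its coefficients lie in $\mm$, which is killed by a power of $\sigma$. Hence $ff^*=P$.

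\emph{Step 3: if $(f,z)$ is a lift, then $x^c=0$.} As $x$ is nilpotent, it suffices to prove $x^c\in x^{c+1}\oo$. We may therefore assume $x^{c+1}=0$. Since $pc\ge c+1$, only the terms with $i\le c-1$ survive in the formula \eqref{eq:expansion} for $f^\sigma$. For these $i$, by \eqref{eq:orders}, the quotient $f_0^\sigma/Q^i$ is a polynomial vanishing to order $c-i$ at $\lambda$. The value of the $i$-th term at $T=z$ is then a multiple of $x^{pi+c-i}$, which is zero as $(p-1)i\ge1$. Thus
$$f^\sigma(z)=f_0^\sigma(\lambda+x)\in x^c\,\oo^\times.$$
On the other hand, setting $T=z$ in \eqref{eq:frob} gives $f^\sigma(z)=0$. Hence $x^c=0$.
\end{proof}

\begin{cor}\label{cor:length}
The scheme $\delta(\RZ^\flat)\cap\RZ^g$ is a disjoint union of copies of $\Spec k[t]/(t^c)$, and $1\le c\le n/2$. Its quotient by $p^\ZZ$ has length
$$\frac{m(Q)+1}{2}\cdot\deg Q\cdot\prod_{\{R,R^*\}}\big(1+m(R)\big).$$
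\end{cor}

\begin{proof}
The structure and the length follow from Corollary \ref{cor:fixed} and Theorems \ref{thm:count} and \ref{thm:local}. Since $\deg Q$ is even, we have $2\le2c\le2m(Q)\le\deg P\le n$.
\end{proof}

\begin{thebibliography}{GGP12}

\bibitem[GGP12]{GGP}
W.~T. Gan, B.~H. Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

\bibitem[HLZ19]{HLZ}
X.~He, C.~Li and Y.~Zhu, \emph{Fine Deligne--Lusztig varieties and arithmetic fundamental lemmas}, Forum Math. Sigma \textbf{7} (2019), e47; arXiv:1901.02870.

\bibitem[HP14]{HP14}
B.~Howard and G.~Pappas, \emph{On the supersingular locus of the $\mathrm{GU}(2,2)$ Shimura variety}, Algebra Number Theory \textbf{8} (2014), 1659--1699.

\bibitem[HP17]{HP17}
B.~Howard and G.~Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017), 1050--1118; arXiv:1509.03914.

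\bibitem[Kim18]{Kim}
W.~Kim, \emph{Rapoport--Zink spaces of Hodge type}, Forum Math. Sigma \textbf{6} (2018), e8; arXiv:1308.5537.

\bibitem[LZ17]{LZ17}
C.~Li and Y.~Zhu, \emph{Remarks on the arithmetic fundamental lemma}, Algebra Number Theory \textbf{11} (2017), 2425--2445; arXiv:1705.05167.

\bibitem[LZ18]{LZ18}
C.~Li and Y.~Zhu, \emph{Arithmetic intersection on GSpin Rapoport--Zink spaces}, Compos. Math. \textbf{154} (2018), 1407--1440; arXiv:1702.07848.

\bibitem[MP16]{MP}
K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824; arXiv:1212.1243.

\bibitem[Mes72]{Messing}
W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem[RTZ13]{RTZ}
M.~Rapoport, U.~Terstiege and W.~Zhang, \emph{On the arithmetic fundamental lemma in the minuscule case}, Compos. Math. \textbf{149} (2013), 1631--1666.

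\bibitem[RZ96]{RZ96}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton Univ. Press, 1996.

\bibitem[Zha12]{Zhang}
W.~Zhang, \emph{On arithmetic fundamental lemmas}, Invent. Math. \textbf{188} (2012), 197--252.

\end{thebibliography}

\end{document}
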